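\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tta}{\tilde\tau}

\begin{document}

\title{\bf The critical connectivity for global solutions\\ of the noisy integrate and fire equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the parameters for which the nonlinear Fokker-Planck equation of a network of noisy leaky integrate and fire neurons has a global classical solution. Such a solution exists if and only if the connectivity does not exceed an explicit number $b_*$, the supremum of the connectivities admitting a steady state. Above $b_*$ every solution blows up in finite time, as had been conjectured, and we bound the blow up time with an optimal leading constant. Among data with a finite first moment, the absence of steady states forces blow up except on one explicit segment of parameters. On this segment we construct fast decaying global solutions whose firing rate diverges as time goes to infinity.
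\end{abstract}

\section{Introduction}

In the noisy leaky integrate and fire model, the voltage of a neuron relaxes and diffuses until it reaches a threshold. The neuron then emits a spike, which shifts the voltage of the other neurons, and restarts from a reset value $v_R$. A large network is described by the probability density $p(v,t)$ of the voltages; see \cite{BH,CCP} and the survey \cite{CR}. With the threshold at $0$ and unit diffusion, the density satisfies
\begin{equation}\label{eq}
\frac{\partial p}{\partial t}=\frac{\partial^2p}{\partial v^2}+\frac{\partial}{\partial v}\big[(v-\mu)p\big]+N(t)\,\delta_{v=v_R},\qquad v<0,
\end{equation}
where the drift depends on the firing rate $N$ through
\begin{equation}\label{drift}
\mu(t)=b_0+bN(t),\qquad N(t)=-\frac{\partial p}{\partial v}(0,t),
\end{equation}
and the boundary and initial conditions are
\begin{equation}\label{bc}
p(0,t)=p(-\infty,t)=0,\qquad p(v,0)=p_I(v)\ge0,\qquad \int_{-\infty}^0p_I\,dv=1.
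\end{equation}
Here $b_0\in\R$ measures the external input and $b\in\R$ is the connectivity. The network is inhibitory for $b<0$ and excitatory for $b>0$. We write $L=-v_R>0$.

Carrillo, Gonz\'alez, Gualdani and Schonbek \cite{CGGS} proved that classical solutions are global for $b\le0$, and that for $b>0$ they exist until the firing rate diverges. In the inhibitory case, uniform bounds were obtained in \cite{CPSS}, and exponential convergence to equilibrium for smooth compactly supported data in the recent preprint \cite{Bh}. In the excitatory case, a given datum produces a global solution if $b$ is small enough \cite{DIRT,RS}, while for every $b>0$ data concentrated near the threshold blow up \cite{CCP}.

The closest result to ours is due to Roux and Salort \cite{RS}. They showed that all fast decaying solutions blow up if $b_0\ge0$ and $b\ge L$, or if $b_0<0$ and $b$ is large enough. It has been expected that all solutions blow up as soon as $b$ exceeds the range in which steady states exist. This is the first item in the list of expected behaviors of C\'aceres, Ca\~nizo and Ramos-Lora \cite[Section 1]{CCR}. Here we prove this conjecture, and we also settle the critical value of $b$, where there is an exception.

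The threshold is given by
\begin{equation}\label{B}
k(s)=\frac{1-e^{-Ls}}{s}\,e^{-s^2/2-b_0s},\qquad B(x)=x\int_0^\infty k(s)e^{-xs}\,ds,\qquad b_*=\sup_{x>0}B(x).
\end{equation}
Steady states exist for $b<b_*$ and do not exist for $b>b_*$. We also set
\[
\Lambda(p_I)=\int_{-\infty}^0\log(1+|v|)\,p_I(v)\,dv,\qquad C_0=3+|b_0|+e^{(1-b_0)^2/2}.
\]
Classical and weak solutions are defined in the next section. Our main theorem is the following.

\begin{thm}\label{main}
Let $b,b_0\in\R$ and $L>0$.
\begin{enumerate}
\item[i)] Problem \eqref{eq}-\eqref{bc} has a global classical solution, for some initial density, if and only if $b\le b_*$. If $b>b_*$, every classical or weak solution has a finite time of existence $T^*$, and
\begin{equation}\label{time}
T^*\le\frac{b}{b-b_*}\big(\Lambda(p_I)+C_0\big).
\end{equation}
\item[ii)] A global classical solution with $\int|v|p_I\,dv<\infty$ exists if and only if there is a steady state or
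\begin{equation}\label{exc}
b=L,\qquad b_0=-L/2.
\end{equation}
In these cases $p_I$ can be taken fast decaying. In all other cases there is no global weak solution with $\int|v|p_I\,dv<\infty$. Under \eqref{exc}, a steady state exists if and only if $L^2>12$.
\item[iii)] Under \eqref{exc} there is a global classical solution with fast decaying datum such that $N(t)\sim Ce^t$, with $C>0$, and $p(\cdot,t)$ converges weakly to the uniform density on $[v_R,0]$ as $t\to\infty$. For no other parameters with $b>0$ is there a global weak solution with $\int|v|p_I\,dv<\infty$ and $N(t)\to\infty$.
\end{enumerate}
\end{thm}

Thus, for fast decaying data, the rule ``no steady state implies blow up'' holds everywhere except on the segment $b=L$, $b_0=-L/2$, $L^2\le12$, where it fails. The uniform density in iii) is the plateau distribution observed numerically in \cite{CRL}; here it is reached without synaptic delay and without a previous blow up. The theorem does not say which data blow up when $0<b\le b_*$.

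In Section 2 we derive an exact identity for exponential moments of $p$. A single exponential moment was used in \cite{CCP}. We let the exponent depend on time, following the change of variables in \cite{CGGS}. The resulting identity is an analogue of the classical integral equations for first passage times \cite{Sh,Pe}; see also \cite{BlH} for transform methods in the supercooled Stefan problem. The main new step, in Section 3, is to integrate it over all exponents against the scale invariant measure, which makes the function $B$ appear. In Section 4 we prescribe the firing rate and recover the density, in the spirit of the inverse Stefan problem \cite{Hi}, and we show that this density becomes non-negative. Section 5 contains the proof of Theorem \ref{main}. In the last section we show that the factor $b/(b-b_*)$ in \eqref{time} is optimal.

\section{Relation to the stationary problem}

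We first fix the notions of solution. Throughout we write
\[
m(s,t)=\int_{-\infty}^0e^{sv}p(v,t)\,dv,\qquad m_I(s)=m(s,0),\qquad s>0.
\]

\begin{defi}\label{def}
A pair $(p,N)$ is a classical solution on $[0,T)$ if:
\begin{enumerate}
\item $N\ge0$ and $p\ge0$ are continuous, $p(\cdot,t)$ has mass one, and \eqref{bc} holds;
\item $p_t$ and $p_{vv}$ are continuous and \eqref{eq} holds for $t>0$, $v<0$, $v\ne v_R$;
\item $p_v$ has one-sided limits at $v_R$ and $0$, and for $t>0$
\[
p_v(v_R^-,t)-p_v(v_R^+,t)=N(t)=-p_v(0^-,t);
\]
\item $p$ and $p_v$ are bounded on compact time intervals and vanish at $-\infty$.
\end{enumerate}
It is a weak solution if each $p(\cdot,t)$ is a probability density, $0\le N\in L^1_{loc}([0,T))$, and for all $s>0$ and $t<T$
\begin{equation}\label{weak}
m(s,t)=m_I(s)+\int_0^t\Big[(s^2+\mu s)\,m-s\,\partial_sm-N\,(1-e^{-Ls})\Big]dr .
\end{equation}
\end{defi}

Identity \eqref{weak} is the equation tested against $e^{sv}$. It holds for classical solutions, and for the weak solutions of \cite{CCP,RS}. Initial data are allowed to have a corner at $v_R$, as steady states do. A datum is \emph{fast decaying} if $p_I$ and $p_I'$ decay faster than any power of $|v|$.

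We recall the local theory of \cite[Theorem 1.1]{CGGS}, in the form stated in \cite[Section 1.4]{CR}. Let $p_I$ be a continuous, fast decaying probability density, of class $\mathcal C^1$ on $(-\infty,v_R]$ and on $[v_R,0]$, with $p_I(0)=0$. Then there is a unique classical solution on a maximal interval $[0,T^*)$, and $N$ is unbounded on this interval if $T^*<\infty$.

Set $\gamma=b_0+L/2$. Then
\begin{equation}\label{k}
k(s)=e^{-s^2/2-\gamma s}\int_{-L/2}^{L/2}e^{sw}\,dw .
\end{equation}
In particular $k$ is entire, $k(0)=L$, $k'(0)=-L\gamma$, and every derivative of $k$ is bounded on $[0,\infty)$. The next lemma collects what we need about steady states. It rests on the formulas of \cite{CCP}.

\begin{lemma}\label{steady}
We have $L\le b_*<\infty$, and the following hold.
\begin{enumerate}
\item[i)] There is a steady state if $b<b_*$, and none if $b>b_*$.
\item[ii)] If there is no steady state for $b=b_*$, then $b_*=L$, $\gamma\ge0$, and $B(x)<L$ for all $x>0$.
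\item[iii)] If $b=L$ and $\gamma=0$, there is a steady state if and only if $L^2>12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating the stationary equation with firing rate $N$ gives
\begin{equation}\label{profile}
p(v)=Ne^{-(v-\mu)^2/2}\int_{\max(v,v_R)}^0e^{(w-\mu)^2/2}\,dw,\qquad \mu=b_0+bN.
\end{equation}
The substitution $v=w-s$ shows that the mass of this profile is $N\int_0^\infty k(s)e^{-bNs}ds$. For $b\le0$ the mass increases from $0$ to $\infty$ with $N$, so there is a steady state. For $b>0$ the mass is $B(bN)/b$, so steady states correspond to solutions of $B(x)=b$.

The function $B$ is continuous, $B(0^+)=0$, and
\begin{equation}\label{Binf}
B(x)=\int_0^\infty k(y/x)e^{-y}dy=L-\frac{L\gamma}{x}+\frac{k''(0)}{x^2}+O(x^{-3}),\qquad x\to\infty.
\end{equation}
This gives $L\le b_*<\infty$ and i). If the supremum is not attained, it equals $B(\infty)=L$, and \eqref{Binf} forces $\gamma\ge0$. This is ii).

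Let $\gamma=0$. Since $\sinh y<y\,e^{y^2/6}$ for $y>0$, we have $k(s)<Le^{(L^2-12)s^2/24}$ for $s>0$. Hence $B<L$ when $L^2\le12$. When $L^2>12$ we have $k''(0)=L(L^2/12-1)>0$. Then $B(x)>L$ for large $x$, and $B$ takes the value $L$.
\end{proof}

\begin{remark}
By \eqref{Binf}, $b_*>L$ whenever $b_0<-L/2$. On the other hand, $k<L$ on $(0,\infty)$, and so $b_*=L$, if $b_0\ge0$ or if $b_0\ge-L/2$ and $L^2\le12$.
\end{remark}

For a weak solution with $b>0$ we define
\[
Y(t)=1+b\int_0^te^rN(r)\,dr,\qquad x(t)=e^{-t}Y(t).
\]
The function $Y$ is the nonlinear part of the free boundary of \cite{CGGS}. The function $x$ is an exponential average of $bN$, which is also used in \cite{Bh}. For $\theta>0$ let
\[
E_\theta(t)=m(\theta e^t,t)\exp\Big\{-\tfrac12\theta^2e^{2t}-b_0\theta e^t-\theta Y(t)\Big\}.
\]

\begin{lemma}\label{identity}
For every weak solution on $[0,T)$ with $b>0$, all $\theta>0$ and all $t<T$,
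\begin{equation}\label{id}
E_\theta(0)=E_\theta(t)+\frac1b\int_0^t\theta\,k(\theta e^r)\,e^{-\theta Y(r)}\,Y'(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\partial_s^jm|\le C_js^{-j}$. Hence the integrand in \eqref{weak} and its $s$-derivative are bounded by $C(1+N(r))$, locally uniformly in $s>0$. The chain rule therefore applies along $s=\theta e^t$, and for almost every $t$
\[
\frac{d}{dt}\,m(\theta e^t,t)=(s^2+\mu s)\,m-N(1-e^{-Ls}).
\]
The derivative of the exponent in $E_\theta$ is $-(s^2+\mu s)$. Thus
\[
E_\theta'=-Ns\,k(s)e^{-\theta Y}=-b^{-1}\theta\,k(\theta e^t)e^{-\theta Y}Y'. \qedhere
\]
\end{proof}

\section{Finite time blow up}

In this section $b>0$ and $(p,N)$ is a weak solution on $[0,T)$. We set $R(t)=e^t+Y(t)\geq 2$.

\subsection{Averaging over the exponents}

\begin{prop}\label{key}
For every $t<T$,
\begin{equation}\label{key1}
\int_{1/R(t)}^1m_I(\theta)\,\frac{d\theta}{\theta}\le\frac1b\int_0^tB(x(r))\,\frac{Y'(r)}{Y(r)}\,dr+C_0-1 .
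\end{equation}
Consequently,
\begin{equation}\label{key2}
\log R(t)\le\frac1b\int_0^tB(x(r))\,\frac{Y'(r)}{Y(r)}\,dr+\Lambda(p_I)+C_0 .
\end{equation}
\end{prop}

\begin{proof}
Write $R=R(t)$ and integrate \eqref{id} over $(1/R,\infty)$ against $d\theta/\theta$. We estimate the three terms separately.

For $\theta\le1$ we have $E_\theta(0)=m_I(\theta)e^{-\theta^2/2-(b_0+1)\theta}\ge m_I(\theta)-(2+|b_0|)\theta$. Hence
\[
\int_{1/R}^\infty E_\theta(0)\,\frac{d\theta}\theta\ge\int_{1/R}^1m_I(\theta)\,\frac{d\theta}\theta-2-|b_0| .
\]
Next, with $s=\theta e^t$ we have $E_\theta(t)\le e^{-s^2/2+(1-b_0)s}e^{-\theta R}$. Hence
\[
\int_{1/R}^\infty E_\theta(t)\,\frac{d\theta}\theta\le e^{(1-b_0)^2/2}\int_1^\infty e^{-y}\,\frac{dy}y\le e^{(1-b_0)^2/2}.
\]
In the last term the integrand is non-negative, and the substitution $s=\theta e^r$ gives
\[
\int_0^\infty k(\theta e^r)e^{-\theta Y(r)}\,d\theta=e^{-r}\int_0^\infty k(s)e^{-x(r)s}\,ds=\frac{B(x(r))}{Y(r)} .
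\]
This proves \eqref{key1}. Finally, $\int_0^1(1-e^{\theta v})\,d\theta/\theta\le1+\log(1+|v|)$ for $v<0$. So the left side of \eqref{key1} is at least $\log R-1-\Lambda(p_I)$, which gives \eqref{key2}.
\end{proof}

\begin{thm}\label{super}
If $b>b_*$, then $T<\infty$ and $T\le\frac{b}{b-b_*}(\Lambda(p_I)+C_0)$.
\end{thm}

\begin{proof}
The integral on the right of \eqref{key1} and \eqref{key2} is at most $b_*\log Y(t)\le b_*\log R(t)$. Since $m_I(0^+)=1$, the left side of \eqref{key1} is $(1+o(1))\log R$ as $R\to\infty$. Therefore $R(t)$ is bounded on $[0,T)$, even if $\Lambda(p_I)=\infty$. As $t\le\log R(t)$, we get $T<\infty$, and the bound follows from \eqref{key2}.
\end{proof}

\subsection{The critical connectivity}

If $b=b_*$ and there is no steady state, a global solution must have a diverging averaged firing rate.

\begin{lemma}\label{escape}
Suppose that $b=L$, that $B(x)<L$ for all $x>0$, that $T=\infty$ and that $\Lambda(p_I)<\infty$. Then $x(t)\to\infty$ as $t\to\infty$.
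\end{lemma}

\begin{proof}
Since $\log Y(t)=\int_0^tY'/Y\,dr$, inequality \eqref{key2} reads
\[
\log\Big(1+\frac1{x(t)}\Big)+\int_0^t\Big(1-\frac{B(x(r))}L\Big)\frac{Y'(r)}{Y(r)}\,dr\le\Lambda(p_I)+C_0 .
\]
Both terms are non-negative. Hence $x$ is bounded away from zero, $Y(t)\to\infty$, and the integral converges as $t\to\infty$.

Assume that $x(t_j)\le K$ along a sequence $t_j\to\infty$. Let $t_j'$ be the first time at which $Y=2Y(t_j)$. On $[t_j,t_j']$ we have $x\le2K$. This interval therefore contributes at least $(\log2)\inf_{(0,2K]}(1-B/L)>0$ to the integral, which contradicts its convergence.
\end{proof}

Such a divergence is only possible for the exceptional parameters.

\begin{prop}\label{rigid}
Suppose that $T=\infty$, that $\int|v|p_I\,dv<\infty$ and that $x(t)\to\infty$. Then $b=L$ and $\gamma=0$.
\end{prop}

\begin{proof}
For $y\ge0$ let $t(y)$ be the first time at which $Y=1+y$, and let $\varsigma(y)=e^{t(y)}$. The function $\varsigma$ is non-decreasing and tends to infinity, and $\varsigma(y)=(1+y)/x(t(y))=o(y)$. Let $t\to\infty$ in \eqref{id}. Since $E_\theta(t)\to0$, the substitution $y=Y(r)-1$ gives
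\begin{equation}\label{master}
m_I(\theta)\,e^{-\theta^2/2-b_0\theta}=\frac1b\int_0^\infty k(\theta\varsigma(y))\,\theta e^{-\theta y}\,dy .
\end{equation}
For fixed $y>0$ we have $\theta\varsigma(y/\theta)\to0$ as $\theta\to0$. By dominated convergence, \eqref{master} yields $1=k(0)/b$, that is, $b=L$.

Now define
\[
I(\theta)=\int_0^\infty\varsigma(y)\,\theta e^{-\theta y}\,dy .
\]
Then $I(\theta)\le C/\theta$ for $\theta\le1$, and $I(\theta)\to\infty$ as $\theta\to0$. The left side of \eqref{master} is $1+O(\theta)$, because the first moment is finite. Moreover $|k(s)-L+L\gamma s|\le Cs^2$ for all $s\ge0$. Hence, for $\theta\le1$,
\[
|\gamma|\,I(\theta)\le C+C\theta\int_0^\infty\varsigma(y)^2\,\theta e^{-\theta y}\,dy .
\]
For each $\varepsilon>0$ we have $\varsigma(y)\le\varepsilon y+C_\varepsilon$. Using also $\theta y\,e^{-\theta y}\le e^{-\theta y/2}$, we obtain
\[
|\gamma|\,I(\theta)\le C+2C\varepsilon\,I(\theta/2)+CC_\varepsilon\,\theta I(\theta),
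\]
with $C$ independent of $\varepsilon$.

Suppose that $\gamma\ne0$ and take $\varepsilon=|\gamma|/(16C)$. For all small $\theta$ we get $I(\theta)\le C'+\frac14I(\theta/2)$. We iterate this inequality. Since $4^{-j}I(2^{-j}\theta)\to0$, it follows that $I(\theta)\le4C'/3$ for all small $\theta$. This contradicts $I(\theta)\to\infty$.
\end{proof}

\section{Global solutions with diverging firing rate}

In this section $b=L$ and $\gamma\ge0$. We put $\eta=1$ if $\gamma=0$, and $\eta=0$ if $\gamma>0$.

\begin{thm}\label{construct}
For every sufficiently large $t_1$ there is a global classical solution of \eqref{eq}-\eqref{bc} with firing rate
\begin{equation}\label{Nexp}
N(t)=L^{-1}e^{t+t_1}+\eta\exp\big(-Le^{t+t_1}\big).
\end{equation}
Its density converges weakly to the uniform density on $[v_R,0]$ as $t\to\infty$. If $\gamma=0$, then $p_I$ is fast decaying. If $\gamma>0$, then $p_I(v)\sim c|v|^{-3/2}$ as $v\to-\infty$, with $c>0$.
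\end{thm}

We first construct a solution of unknown sign. We then show that it is positive near $v=-\infty$; the second term in \eqref{Nexp} is there to ensure this when $\gamma=0$. Finally, the maximum principle makes it non-negative everywhere after a finite time.

\subsection{The integral formulation}

We use the variables
\begin{equation}\label{change}
\sigma=e^{t+t_1},\qquad\tau=\sigma^2/2,\qquad z=-\sigma v,\qquad p(v,t)=\sigma\,u(z,\tau),
\end{equation}
and the functions
\[
W(\sigma)=\frac{\sigma^2}2-\eta e^{-L\sigma},\quad Z(\sigma)=W(\sigma)+b_0\sigma,\quad M(\tau)=\frac{W'(\sigma)}{L\sigma^2},\quad a(\tau)=\frac{Z'(\sigma)}{\sigma}.
\]
For the rate \eqref{Nexp} we have $N=W'(\sigma)/L$ and $\mu=Z'(\sigma)$. The equation and the conditions at the threshold become
\begin{equation}\label{ueq}
u_\tau=u_{zz}+a(\tau)u_z+M(\tau)\,\delta_{z=L\sigma}\quad(z>0),\qquad u(0,\tau)=0,\qquad u_z(0^+,\tau)=M(\tau).
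\end{equation}
Note that $M>0$, $a=dZ/d\tau$, and $a(\tau)\to1$ as $\tau\to\infty$.

For $\theta>0$ and $\tau\ge1/2$, writing $\ts=\sqrt{2\tta}$, we define the candidate Laplace transform of $u$ by
\begin{align}
U(\theta,\tau)&=\int_\tau^\infty M(\tta)\big(1-e^{-\theta L\ts}\big)\,e^{-\theta^2(\tta-\tau)-\theta(Z(\ts)-Z(\sigma))}\,d\tta\label{U1}\\
&=\frac1L\,e^{\theta^2\tau+\theta Z(\sigma)}\int_\sigma^\infty\theta\,k(\theta\zeta)\,e^{-\theta W(\zeta)}\,W'(\zeta)\,d\zeta .\label{U2}
\end{align}

\begin{lemma}\label{cont}
The function $U(\cdot,\tau)$ extends analytically to $\Omega=\{\re\theta>-1/2\}\setminus(-1/2,0]$, and has boundary values on both sides of the slit $(-1/2,0)$. It is continuous in $\tau$, and
\begin{equation}\label{Ubound}
|U(\theta,\tau)|\le\frac{C}{1+|\theta|^2},\qquad\theta\in\Omega,
\end{equation}
with $C$ locally uniform in $\tau$.
\end{lemma}

\begin{proof}
Let $q=\theta(\theta+1)$. For $\theta\in\Omega$ we have $q\notin(-\infty,0]$ and $|q|\ge\max(|\theta|^2,|\theta|/2)$.

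Consider the rays $\tta=\tau+re^{i\phi}$, with $r\ge0$ and $|\phi|\le3\pi/4$. On them $|\tta|\ge\tau/\sqrt2$, and the principal root $\ts$ has positive real part. Therefore $|\ts-\sigma|^2\le|\ts^2-\sigma^2|=2r$. As $e^{-L\zeta}$ is bounded and Lipschitz in the right half-plane, we get
\[
|M(\tta)|\le C/|\ts|\le C,\qquad Z(\ts)-Z(\sigma)=\tta-\tau+O(\sqrt r).
\]
Moreover,
\[
|1-e^{-\theta L\ts}|\le
\begin{cases}
Ce^{C|\theta|\sqrt r}&\text{if }|\theta|\ge1,\ \re\theta>-1/2,\\
C|\theta||\ts|e^{C|\theta|\sqrt r}&\text{if }|\theta|\le1.
\end{cases}
\]
So the integrand in \eqref{U1} is bounded on the ray by
\[
C\min(1,|\theta|)\exp\big\{-r\re(qe^{i\phi})+C\sqrt{|q|r}\big\}.
\]
The integral along the ray is thus analytic in $\theta$ wherever $\re(qe^{i\phi})>0$. By Cauchy's theorem it does not depend on $\phi$ as long as $|\phi+\arg q|<\pi/2$. This defines the extension. The rays $\phi=\mp3\pi/4$ give the boundary values at $\theta=-\lambda\pm i0$.

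The choice $\phi=-\frac34\arg q$ gives $\re(qe^{i\phi})\ge|q|/\sqrt2$. Integrating in $r$, we find $|U|\le C\min(1,|\theta|)/|q|$, which implies \eqref{Ubound}. Continuity in $\tau$ follows by dominated convergence.
\end{proof}

We can now define
\begin{equation}\label{udef}
u(z,\tau)=\frac1{2\pi i}\int_{\re\theta=\alpha}e^{\theta z}\,U(\theta,\tau)\,d\theta,\qquad z\in\R,
\end{equation}
which does not depend on $\alpha>0$. By \eqref{Ubound}, $u$ is real and continuous, and has Laplace transform $U$. Letting $\alpha\to0$ shows that $u$ is bounded on compact time intervals. Letting $\alpha\to\infty$ shows that $u=0$ for $z\le0$.

\begin{lemma}\label{solves}
For $\tau>1/2$ the function $u$ is smooth off the curves $z=0$ and $z=L\sigma$, its derivative $u_z$ is locally bounded and has one-sided limits on these curves, and \eqref{ueq} holds.
\end{lemma}

\begin{proof}
Splitting the integral that defines $U(\theta,1/2)$ at $\tau$ gives
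\begin{align*}
U(\theta,\tau)={}&e^{\theta^2(\tau-1/2)+\theta(Z(\sigma)-Z(1))}\,U(\theta,1/2)\\
&-\int_{1/2}^\tau M(\tta)\big(1-e^{-\theta L\ts}\big)e^{\theta^2(\tau-\tta)+\theta(Z(\sigma)-Z(\ts))}\,d\tta .
\end{align*}
Let $G(y,h)=(4\pi h)^{-1/2}e^{-y^2/4h}$. The two-sided Laplace transform of $G(\cdot+y_0,h)$ is $e^{\theta^2h+\theta y_0}$. By uniqueness of the transform, with $y=z+Z(\sigma)$,
\begin{align*}
u(z,\tau)={}&\int_0^\infty G(y-Z(1)-\xi,\tau-\tfrac12)\,u(\xi,\tfrac12)\,d\xi\\
&+\int_{1/2}^\tau M(\tta)\Big[G(y-Z(\ts)-L\ts,\tau-\tta)-G(y-Z(\ts),\tau-\tta)\Big]d\tta .
\end{align*}
Hence $u$ solves the heat equation in $(y,\tau)$ off the two curves. The last line consists of two single layer potentials on smooth curves. By the classical jump relation \cite[Chapter 8, Lemma 1]{Fr}, the derivative of such a potential is locally bounded and has one-sided limits, and its jump from left to right is minus the density. So $u_z$ jumps by $-M$ at $z=L\sigma$ and by $+M$ at $z=0$. Since $u=0$ for $z\le0$, we conclude that $u_z(0^+,\tau)=M(\tau)$.
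\end{proof}

\subsection{Behavior at infinity}

\begin{lemma}\label{tail}
For each $\tau>1/2$ there is $c>0$ such that $u(z,\tau)\ge ce^{-z/20}$ for all large $z$. Moreover, as $z\to\infty$ and locally uniformly in $\tau$,
\[
u\sim\frac{\gamma}{2\sqrt2}\,z^{-3/2}\quad\text{if }\gamma>0,\qquad u=O\big(e^{-L\sqrt{2z}}\big)\quad\text{if }\gamma=0 .
\]
In both cases $u_z$ decays at least at the same rate.
\end{lemma}

\begin{proof}
{\it Step 1.-} Let $0<\lambda_0\le1/10$. By \eqref{Ubound} we may move the line in \eqref{udef} to $\re\theta=-\lambda_0$, going around the slit. This gives
\begin{equation}\label{hankel}
u(z,\tau)=\int_0^{\lambda_0}e^{-\lambda z}\rho(\lambda,\tau)\,d\lambda+O(e^{-\lambda_0z}),
\end{equation}
where
\[
\rho(\lambda,\tau)=\frac{U(-\lambda-i0,\tau)-U(-\lambda+i0,\tau)}{2\pi i}
\]
is real and bounded. The values $U(-\lambda\mp i0,\tau)$ are given by \eqref{U2} along paths from $\sigma$ to infinity, with asymptotic directions $e^{\pm3\pi i/8}$. Their difference is an integral along a single path, oriented upwards.

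By \eqref{k},
\begin{equation}\label{kc}
|k(s)|+|k'(s)|\le C\exp\{C|s|-\tfrac12\re s^2\},\qquad s\in\mathbb C.
\end{equation}
So for $\theta=-\lambda$ the integrand in \eqref{U2} is entire, and for $\re\zeta\ge0$ it is bounded by $C\exp\{\frac12\lambda(1-\lambda)\re\zeta^2+C|\zeta|\}$. The path can therefore be deformed into any vertical line $\re\zeta=\kappa\ge0$. An integration by parts yields
\begin{equation}\label{J}
\rho(\lambda,\tau)=\frac\lambda L\,e^{\lambda^2\tau-\lambda Z(\sigma)}J(\lambda),\qquad J(\lambda)=-\frac1{2\pi i}\int_{\re\zeta=\kappa}k'(-\lambda\zeta)\,e^{\lambda W(\zeta)}\,d\zeta .
\end{equation}

{\it Step 2.-} We compute $J(\lambda)$ as $\lambda\to0$. In both cases below, \eqref{kc} justifies dominated convergence.

If $\gamma>0$, then $W(\zeta)=\zeta^2/2$. Taking $\zeta=i\xi/\sqrt\lambda$, we get
\[
J(\lambda)=-\frac1{2\pi\sqrt\lambda}\int_\R k'(-i\xi\sqrt\lambda)\,e^{-\xi^2/2}\,d\xi\sim\frac{L\gamma}{\sqrt{2\pi\lambda}} .
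\]

If $\gamma=0$, then $k'$ is odd. Hence $k'(-\lambda\zeta)e^{\lambda\zeta^2/2}$ has zero integral on the imaginary axis, and so on every vertical line. We may thus replace $e^{\lambda W(\zeta)}$ in \eqref{J} by
\[
e^{\lambda\zeta^2/2}\big(\exp(-\lambda e^{-L\zeta})-1\big)=-\lambda\,e^{\lambda\zeta^2/2-L\zeta}\,(1+O(\lambda)),
\]
where the error is uniform in $\re\zeta\ge0$. Taking $\zeta=L/\lambda+i\xi/\sqrt\lambda$, we get
\[
J(\lambda)=\frac{\sqrt\lambda}{2\pi}\,e^{-L^2/2\lambda}\int_\R k'(-L-i\xi\sqrt\lambda)\,e^{-\xi^2/2}(1+O(\lambda))\,d\xi\sim k'(-L)\sqrt{\frac\lambda{2\pi}}\;e^{-L^2/2\lambda}.
\]
By \eqref{k}, $k'(-L)=e^{-L^2/2}\int_{-L/2}^{L/2}(L+w)e^{-Lw}dw>0$.

{\it Step 3.-} In both cases we can choose $\lambda_0$ so that $\rho>0$ for $0<\lambda\le\lambda_0$. The integral in \eqref{hankel} is then at least $ce^{-\lambda_0z/2}$, which proves the lower bound. If $\gamma>0$, then $\rho\sim\gamma\sqrt{\lambda/2\pi}$, and \eqref{hankel} gives the stated equivalent. If $\gamma=0$, then $\rho\le Ce^{-L^2/2\lambda}$, and we use $\lambda z+L^2/2\lambda\ge L\sqrt{2z}$. The claim on $u_z$ follows from interior parabolic estimates.
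\end{proof}

\subsection{Recovery of $p$}

\begin{lemma}\label{positive}
There is $\tau_1$ such that $u(z,\tau)\ge0$ for all $z\ge0$ and $\tau\ge\tau_1$.
\end{lemma}

\begin{proof}
Choose $\tau_0>1/2$ such that $|a(\tau)-1|\le1/10$ for $\tau\ge\tau_0$. Let
\[
\varphi_1(z)=e^{-z/20}-e^{-z/2},\qquad\varphi_2(z)=e^{-z/2}-e^{-z},\qquad\mathcal P=\partial_\tau-\partial_z^2-a\,\partial_z .
\]
A direct computation gives, for $\tau\ge\tau_0$,
\begin{align*}
e^{\tau/10}\,\mathcal P\big(e^{-\tau/10}\varphi_1\big)&=-\big(\tfrac{41}{400}-\tfrac a{20}\big)e^{-z/20}-\big(\tfrac a2-\tfrac7{20}\big)e^{-z/2}\le0,\\
e^{\tau/5}\,\mathcal P\big(e^{-\tau/5}\varphi_2\big)&=\big(\tfrac a2-\tfrac9{20}\big)e^{-z/2}+\big(\tfrac65-a\big)e^{-z}\ge0 .
\end{align*}
The function $u(\cdot,\tau_0)$ is Lipschitz and vanishes at $0$. By Lemma \ref{tail}, there are $c,K>0$ with $u(\cdot,\tau_0)\ge c\varphi_1-K\varphi_2$ on $[0,\infty)$. Set
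\[
w=u-ce^{-(\tau-\tau_0)/10}\varphi_1+Ke^{-(\tau-\tau_0)/5}\varphi_2 .
\]
Then $w\ge0$ at $\tau=\tau_0$, and $w$ vanishes at $z=0$ and as $z\to\infty$. Moreover $\mathcal Pw\ge0$ off the curve $z=L\sigma$, and $w_z$ jumps by $-M<0$ across it.

For $\varepsilon>0$, consider $w+\varepsilon(\tau-\tau_0)$ on a bounded time interval. It cannot have a negative minimum on the curve, by the sign of the jump. It cannot have one off the curve either, since it is a strict supersolution there. Hence $w\ge0$. As $\varphi_2\le C\varphi_1$, it follows that $u\ge0$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construct}]
Let $t_1$ satisfy $e^{2t_1}/2\ge\tau_1>1/2$, and define $p$ by \eqref{change}. Lemmas \ref{solves}, \ref{tail} and \ref{positive} give the decay of $p_I$ and all the properties in Definition \ref{def} except the value of the mass.

In \eqref{U2} substitute $y=\theta(W(\zeta)-W(\sigma))$. Since $W'(\zeta)\ge\zeta$, we obtain
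\[
U(\theta,\tau)=\frac1L\,e^{\theta^2\sigma^2/2+b_0\theta\sigma}\int_0^\infty k(\theta\zeta)\,e^{-y}\,dy,\qquad\theta\sigma\le\theta\zeta\le\sqrt{\theta^2\sigma^2+2\theta y}.
\]
Letting $\theta\to0$ with $\sigma$ fixed shows that the mass is $k(0)/L=1$. Taking instead $\theta=s/\sigma$ and letting $\sigma\to\infty$, we get
\[
m(s,t)=U(s/\sigma,\tau)\longrightarrow\frac1L\,e^{s^2/2+b_0s}k(s)=\frac{1-e^{-Ls}}{Ls}.
\]
The limit is the transform of the uniform density on $[v_R,0]$. Weak convergence follows from the continuity theorem for Laplace transforms.
\end{proof}

\section{Proofs of the Main Results}

We now combine the previous sections to prove Theorem \ref{main}. Observe that a steady state is a global classical solution, and that it is fast decaying by \eqref{profile}.

{\it i)} If $b>b_*$, Theorem \ref{super} applies. Let $b\le b_*$. By Lemma \ref{steady}, either there is a steady state, or $b=L$ and $\gamma\ge0$. In the second case Theorem \ref{construct} provides a global classical solution.

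{\it ii)} Existence follows from the steady states and from Theorem \ref{construct} with $\gamma=0$. Conversely, suppose that there is no steady state and that there is a global weak solution with $\int|v|p_I\,dv<\infty$. By Lemma \ref{steady} and Theorem \ref{super}, we have $b=b_*=L$ and $B<L$. Lemma \ref{escape} gives $x(t)\to\infty$, and Proposition \ref{rigid} gives $\gamma=0$. This is \eqref{exc}. The last assertion is part iii) of Lemma \ref{steady}.

{\it iii)} The solution is the one in Theorem \ref{construct}. If $b>0$ and $N(t)\to\infty$, then $x(t)\to\infty$, so the second assertion follows from Proposition \ref{rigid}. \qed

\begin{remark}
The moment condition in ii) and iii) cannot be dropped. For $b=L$ and any $b_0>-L/2$, Theorem \ref{construct} gives a global solution with $N(t)=Ce^t$ and a tail of order $|v|^{-3/2}$.
\end{remark}

\section{Study of the blow up time}

To see that \eqref{time} is sharp, we place the fraction of the neurons that exceeds the critical amount very far from the threshold.

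\begin{prop}\label{sharp}
Let $b>b_*$ and $\beta<b/(b-b_*)$. There are fast decaying data, with $\Lambda(p_I)$ arbitrarily large, whose classical solutions satisfy $T^*\ge\beta\,\Lambda(p_I)$.
\end{prop}

\begin{proof}
Choose $0<b'<b_*$ and $0<\varepsilon<1$ with $\beta<(1-\varepsilon)b/(b-b')$. Choose $\bar N>0$ with $B(b\bar N)=b'$. The profile $\bar p$ given by \eqref{profile} for $N=\bar N$ is a stationary solution of \eqref{eq}-\eqref{drift} with mass $b'/b$. Let $\psi$ be a smooth probability density supported in $[-1,0]$. For large $D$ set
\[
p_I(v)=\bar p(v)+(1-b'/b)\,\psi(v+e^D).
\]
Then $\Lambda(p_I)=(1-b'/b)D+O(1)$, so it suffices to prove that $T^*\ge(1-\varepsilon)D$ for large $D$.

We use the integral equation for the firing rate from \cite[Section 3.1]{CGGS}. Let $\Gamma(z,h)$ be twice the $z$-derivative of the centered Gaussian density of variance $1-e^{-2h}$, and let $A(r,t)=\int_r^te^{r'-t}\mu(r')\,dr'$. In the original variables the equation reads
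\begin{align*}
N(t)={}&\int_{-\infty}^0\Gamma\big(e^{-t}w+A(0,t),t\big)\,p_I(w)\,dw\\
&+\int_0^tN(r)\Big[\Gamma\big(A(r,t)-Le^{r-t},t-r\big)-\Gamma\big(A(r,t),t-r\big)\Big]dr .
\end{align*}
The pair $(\bar p,\bar N)$ satisfies the same equation, with its own function $\bar A$.

Let $\nu=N-\bar N$, so that $\nu(0)=0$. Suppose that $|\nu|\le1$ on $[0,t]$, where $t\le(1-\varepsilon)D$. With constants independent of $D$, we have the following bounds.
\begin{itemize}
\item $|A(r,t)|\le C\min(1,t-r)$. Hence the bracket is at most $C(1+(t-r)^{-1/2})$ in absolute value.
\item $|A-\bar A|(r,t)\le b\int_r^t|\nu|$, and $|\Gamma_z(z,h)|\le C(1+h^{-3/2})$.
\item $\big|\int\Gamma_z(e^{-t}w+y,t)\,\bar p(w)\,dw\big|\le C(1+t^{-1/2})$ for all $y\in\R$. For $t\le1$ this follows by integration by parts, since $\bar p$ is Lipschitz and $\bar p(0)=0$.
\item $|\Gamma(z,h)|\le Ce^{-z^2/4}$ for $|z|\ge1$. On the support of $\psi(\cdot+e^D)$ we have $|e^{-t}w+A(0,t)|\ge e^{\varepsilon D}-C$. So this part of the datum contributes at most $\exp(-e^{\varepsilon D})$ for large $D$.
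\end{itemize}
Subtracting the two equations and using Fubini's theorem, we find
\[
|\nu(t)|\le\exp(-e^{\varepsilon D})+C\int_0^t\big(D+(t-r)^{-1/2}\big)|\nu(r)|\,dr .
\]
Fix $K$, independent of $D\ge1$, such that $C\int_0^\infty(D+h^{-1/2})e^{-KDh}dh\le1/2$. Taking the supremum of $e^{-KDr}|\nu(r)|$ over $[0,t]$ gives
\[
|\nu(t)|\le2\exp\big(KD^2-e^{\varepsilon D}\big)<1/2
\]
for large $D$. By continuity, $|\nu|\le1$ for all $t<\min(T^*,(1-\varepsilon)D)$. The continuation criterion recalled in Section 2 then gives $T^*\ge(1-\varepsilon)D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} D. Bhattacharya, Global contraction and relaxation in inhibitory noisy integrate-and-fire networks, arXiv:2612.15302 (2026).

\bibitem{BlH} T. Blore, B. Hambly, A transform approach to the supercooled Stefan problem, arXiv:2609.24297 (2026).

\bibitem{BH} N. Brunel, V. Hakim, Fast global oscillations in networks of integrate-and-fire neurons with low firing rates, Neural Comput. 11 (1999), 1621--1671.

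\bibitem{CCR} M. J. C\'aceres, J. A. Ca\~nizo, A. Ramos-Lora, On the asymptotic behavior of the NNLIF neuron model for general connectivity strength, Comm. Math. Phys. 406 (2025), 115; arXiv:2401.13534.

\bibitem{CCP} M. J. C\'aceres, J. A. Carrillo, B. Perthame, Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states, J. Math. Neurosci. 1 (2011), 7.

\bibitem{CRL} M. J. C\'aceres, A. Ramos-Lora, An understanding of the physical solutions and the blow-up phenomenon for nonlinear noisy leaky integrate and fire neuronal models, arXiv:2011.05860 (2020).

\bibitem{CGGS} J. A. Carrillo, M. d. M. Gonz\'alez, M. P. Gualdani, M. E. Schonbek, Classical solutions for a nonlinear Fokker-Planck equation arising in computational neuroscience, Comm. Partial Differential Equations 38 (2013), 385--409.

\bibitem{CPSS} J. A. Carrillo, B. Perthame, D. Salort, D. Smets, Qualitative properties of solutions for the noisy integrate and fire model in computational neuroscience, Nonlinearity 28 (2015), 3365--3388.

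\bibitem{CR} J. A. Carrillo, P. Roux, Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory, Math. Models Methods Appl. Sci. 35 (2025), 403--584.

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler, E. Tanr\'e, Global solvability of a networked integrate-and-fire model of McKean--Vlasov type, Ann. Appl. Probab. 25 (2015), 2096--2133.

\bibitem{Fr} A. Friedman, Partial Differential Equations of Parabolic Type, Prentice-Hall, 1964.

\bibitem{Hi} C. D. Hill, Parabolic equations in one space variable and the non-characteristic Cauchy problem, Comm. Pure Appl. Math. 20 (1967), 619--633.

\bibitem{Pe} G. Peskir, On integral equations arising in the first-passage problem for Brownian motion, J. Integral Equations Appl. 14 (2002), 397--423.

\bibitem{RS} P. Roux, D. Salort, Towards a further understanding of the dynamics in the excitatory NNLIF neuron model: blow-up and global existence, Kinet. Relat. Models 14 (2021), 819--846.

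\bibitem{Sh} L. A. Shepp, A first passage problem for the Wiener process, Ann. Math. Statist. 38 (1967), 1912--1914.

\end{thebibliography}

\end{document}
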